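# When is an extension of localities a $p$-local finite group?

Claude

*Autonomous unpublished manuscript*

**Abstract.** González gave sufficient conditions for an extension of saturated localities to produce, after $p$-completion, the classifying space of a $p$-local finite group. We show that this happens if and only if it happens for the finite covering of the base defined by the outer action. The result holds for fibrations over an arbitrary connected space, provided that the fibre embeds in the completed total space. When the base is a locality, we translate the condition into a criterion on its set of objects.

---

The $p$-local finite groups of Broto, Levi and Oliver [BLO2] model the $p$-completed classifying spaces of finite groups, but their extension theory is more delicate than that of groups. Central extensions, and extensions with a $p$-group or a $p'$-group as quotient, were treated in [BCGLO2]. Arbitrary finite quotients were treated in [BLO3]; see [GH] for an algebraic counterpart. Oliver and Ventura [OV] studied extensions with a $p$-group as kernel, and found that these can fail to be saturated.

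González [Go] put these constructions in a common framework by viewing extensions of Chermak's localities [Ch] as simplicial fibre bundles (see also [BG]). His main result on localities [Go, Theorem 7.16] says that a *good* extension of saturated localities gives a $p$-local finite group, in which the fusion system of the fibre is normal. He also shows that an extension is good if it is both *rigid* and *admissible* [Go, Theorem 7.26]. These conditions are not necessary. In this paper we find the exact condition.

Say that a space is *of $p$-local type* if its $p$-completion is the classifying space of a $p$-local finite group. Call a map $Y\to Y'$ a *monomorphism* if no essential map $B\mathbb Z/p\to Y$ becomes nullhomotopic in $Y'$. Let $F\to X\to B$ be a fibration with $B$ connected and $F$ of $p$-local type. The action of $\pi_1(B)$ on the fibre defines a homomorphism
$$\varepsilon\colon \pi_1(B)\longrightarrow \mathrm{Out}(F^\wedge_p)=\pi_0\,\mathrm{aut}(F^\wedge_p),$$
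whose image $\Gamma$ is finite. The *monodromy cover* $\widetilde B\to B$ is the covering that corresponds to $\mathrm{Ker}(\varepsilon)$.

**Theorem A.** *Let $F\to X\to B$ be a fibration, where $F$ is of $p$-local type and $B$ is any connected space. The following are equivalent.*

*(i) $X$ is of $p$-local type, and $F^\wedge_p\to X^\wedge_p$ is a monomorphism.*

*(ii) $\widetilde B$ is of $p$-local type.*

*In this case $B$ is also of $p$-local type, the Sylow subgroups of $F$, $X$ and $B$ form a group extension, and the fusion system of $F$ is normal in that of $X$.*

No finiteness or $p$-goodness is assumed of $B$. The fibration $B\mathbb Z/p\to *\to K(\mathbb Z/p,2)$ shows that the monomorphism condition cannot be omitted.

The implication (ii)$\Rightarrow$(i) rests on [BCGLO2] and [BLO3]. It adapts the proof of [Go, Theorem 8.3], which treats the case where $B$ is itself a classifying space and is credited there in part to R. Levi. The main new point is the converse, for which we recover the base from the centralizer in $X$ of the Sylow subgroup of the fibre.

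Over a locality the monomorphism condition always holds, and (ii) becomes a finite problem. In Definition 5.3 we single out the *$\varepsilon$-critical* subgroups of the base. They are the centric radical subgroups, computed relative to $\varepsilon$.

**Theorem B.** *Let $\mathbb L'\to\mathbb L\to\mathbb L''$ be an extension of partial groups, where $\mathbb L'$ is a saturated locality and $(\mathbb L'',\Delta'',S'')$ is any locality. Consider the following statements.*

*(i) $|\mathbb L|$ is of $p$-local type.*

*(ii) The monodromy cover of $|\mathbb L''|$ is of $p$-local type.*

*(iii) $\Delta''$ contains every $\varepsilon$-critical subgroup of $S''$.*

*Then (iii)$\Rightarrow$(ii)$\Leftrightarrow$(i). The remaining implication (ii)$\Rightarrow$(iii) holds for all extensions if and only if statement (Q) below holds at $p$. In particular, the three statements are equivalent for odd $p$.*

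Here $\mathcal S_p(G)$ denotes the poset of nontrivial $p$-subgroups of $G$, and (Q) is the mod $p$ form of Quillen's conjecture [Qu]:

**(Q)** *If $G$ is a finite group with $O_p(G)=1$, then $\mathcal S_p(G)$ is not $\mathbb F_p$-acyclic.*

The rational form, which is stronger, is a theorem for odd $p$ by [AS], [PS] and [DR]; see the introduction of [Pi]. A proof for all primes appears in the recent preprint [OA], and granting it, the three statements are equivalent for $p=2$ as well. Nothing else in this paper depends on (Q). Theorem 5.4 includes a variant of (iii) that is equivalent to (i) unconditionally.

Thus the answer depends only on the base and on $\varepsilon$, and not otherwise on the fibre or on the extension class. We also obtain a simple sufficient condition.

**Corollary C.** *In the situation of Theorem B, set $T=S''\cap\varepsilon^{-1}(O_p(\Gamma))$. Suppose that $\Delta''$ contains each $P\le S''$ such that $C_T(P^*)\le P^*$ for all conjugates $P^*$ of $P$. Then $|\mathbb L|$ is of $p$-local type. This applies to every admissible extension, rigid or not.*

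As in [Go], the fibre is always assumed to give a $p$-local finite group. We do not treat $p$-local compact groups.

*Organization of the paper.* Sections 1 and 2 contain background on $p$-local finite groups and on profinite spaces. The two implications of Theorem A are proved in Sections 3 and 4. Section 5 deals with localities. In Section 6 we complete the proofs of Theorem B and Corollary C, and give examples.

## 1. Background on $p$-local finite groups

Cohomology has coefficients in $\mathbb F_p$, *acyclic* means $\mathbb F_p$-acyclic, and a *$p$-equivalence* is a map inducing an isomorphism in cohomology. Limits, colimits and coverings of spaces are meant in the homotopical sense. The letter $Q$ always denotes a finite $p$-group. We write $Y^K$ for the space of maps $K\to Y$, $Y^K_f$ for the component of $f$, and $Y^K_0$ for the component of the constant maps. A *classifying space* is the classifying space of a $p$-local finite group.

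Being of $p$-local type is invariant under $p$-equivalences, and if $Y$ is of $p$-local type then $Y\to Y^\wedge_p$ is a $p$-equivalence [BK, I.5]. A fibration with connected fibre remains a fibration after $p$-completion if the fundamental group of its base is a finite $p$-group [BK, II.5.1].

Let $Y$ be the classifying space of $(S,\mathcal F,\mathcal L)$, with Sylow map $BS\to Y$ and center $Z$. We use the following known results.

**(P1)** $Y$ is $p$-complete and its homotopy groups are finite $p$-groups. A product of two classifying spaces is a classifying space. See [BLO2, §1], [Ra, §5] and [CL].

**(P2)** $[BQ,Y]$ is the set of $\mathcal F$-conjugacy classes of homomorphisms $Q\to S$. Every component of $Y^{BQ}$ is a classifying space, and $Y\to Y^{BQ}_0$ is an equivalence. If $Q\le S$ is $\mathcal F$-centric, precomposition gives an equivalence $BZ(Q)\simeq\mathrm{aut}(BQ)_1\to Y^{BQ}_{\mathrm{incl}}$. See [BLO2, §§4 and 6].

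**(P3)** $\mathrm{Out}(Y)$ is finite, $\mathrm{aut}(Y)_1\simeq BZ$, and evaluation $BZ\to Y$ is induced by $Z\le S$. Every self-equivalence of $Y$ restricts on $BS$ to a fusion preserving automorphism of $S$. The stabilizer in $\mathrm{Out}(Y)$ of the class of the Sylow map is a normal $p$-subgroup. See [BLO2, §8] and [AKO, III.5].

**(P4)** Every connected covering of $Y$ is a classifying space. If $Y\to Y'$ is a finite regular covering with group $G$, then $Y'$ is of $p$-local type. If moreover $G$ is a $p$-group, then $Y'$ is a classifying space whose Sylow subgroup is an extension of $G$ by $S$. See [BCGLO2, §4] and [BLO3, Theorem A]; the Sylow subgroup constructed in [BLO3] is finite when $S$ is.

**(P5)** For $A\le Z$ there is a quotient $p$-local finite group, and $|\mathcal L|\to|\mathcal L/A|$ is a principal $BA$-fibration. Conversely, for any finite abelian $p$-group $A$, every principal $BA$-fibration over $|\mathcal L|$ arises in this way from a $p$-local finite group with central subgroup $A$. See [BCGLO2, Theorem E].

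By (P2), a monomorphism $BR\to Y$, with $R$ a finite $p$-group, is a Sylow map as soon as every map $BQ\to Y$ factors through it. The fusion system then consists of the injections between subgroups of $R$ that commute up to homotopy with the maps to $Y$.

By fibrewise completion, (P4) has the following consequence.

**Lemma 1.1.** *Let $Y\to Y'$ be a finite regular covering of connected spaces. If $Y$ is of $p$-local type, so is $Y'$. The converse holds if the covering group is a $p$-group.* ∎

**Lemma 1.2.** *Let $A$ be a finite abelian $p$-group, and let $BA\to Y\to Y'$ be a principal fibration of connected spaces. Then $Y'$ is of $p$-local type if and only if $Y$ is of $p$-local type and $BA\to Y^\wedge_p$ is a monomorphism.*

*Proof.* The sequence $Y^\wedge_p\to (Y')^\wedge_p\to K(A,2)$ is a fibration. So the forward implication follows from the second half of (P5).

Conversely, suppose that $Y^\wedge_p$ is the classifying space of $(S,\mathcal F,\mathcal L)$, with center $Z$. By (P3) this fibration is classified by a map $K(A,2)\to K(Z,2)$, that is, by a homomorphism $\lambda\colon A\to Z$. Its connecting map $BA\to Y^\wedge_p$ is induced by $\lambda$, and determines $\lambda$ by (P2). If the connecting map is a monomorphism, then $\lambda$ is injective. By (P5) there is a fibration $|\mathcal L|^\wedge_p\to|\mathcal L/\lambda(A)|^\wedge_p\to K(A,2)$ with the same connecting map. Hence $(Y')^\wedge_p\simeq|\mathcal L/\lambda(A)|^\wedge_p$. ∎

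Finally, recall Aschbacher's definition, in the form given in [Go, §1]. A saturated subsystem $\mathcal F'\subseteq\mathcal F$ over $S'\le S$ is *normal* if the following hold.

- $S'$ is strongly $\mathcal F$-closed.
- For $P\le R\le S'$, conjugation by any $\gamma\in\mathrm{Hom}_{\mathcal F}(R,S)$ carries $\mathrm{Hom}_{\mathcal F'}(P,R)$ onto $\mathrm{Hom}_{\mathcal F'}(\gamma P,\gamma R)$.
- Each $f\in\mathrm{Aut}_{\mathcal F'}(S')$ extends to some $\tilde f\in\mathrm{Aut}_{\mathcal F}(S'C_S(S'))$ with $[\tilde f,C_S(S')]\le Z(S')$.

## 2. Background on profinite spaces

Our base spaces may be $p$-bad; a wedge of two circles is a typical case. We therefore compute mapping spaces through finite approximations, following [La], [Mo] and [Lu].

Let $\mathcal V$ be the $\infty$-category of spaces with finitely many components, each having $\pi_1$ finite and $\bigoplus_{n\ge2}\pi_n$ a finite $p$-group. It is closed under finite limits, under homotopy orbits by finite groups, and under $K\mapsto K^{BQ}$. A *pro-space* is a pro-object $\mathbf Y=\{Y_\alpha\}$ of $\mathcal V$. We set
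$$H^*(\mathbf Y)=\operatorname{colim}H^*(Y_\alpha),\qquad \mathbf Y^{BQ}=\{Y_\alpha^{BQ}\}.$$
The component of a point is taken levelwise. Its cohomology is a stalk of $H^*(\mathbf Y)$ over $H^0(\mathbf Y)$, so $p$-equivalences restrict to $p$-equivalences of components.

Every space $Y$ has a universal map to a pro-space $\widehat Y$, indexed by all maps from $Y$ to objects of $\mathcal V$. Twisted Eilenberg–Mac Lane spaces lie in $\mathcal V$. Hence $Y\to\widehat Y$ induces an isomorphism in cohomology with coefficients in any finite $\mathbb F_p$-local system.

The next lemma is a variant of well-known results. The induction in its proof is the one used in [DZ] and [BLO2, §4].

**Lemma 2.1.** *If $\mathbf Y\to\mathbf Y'$ is a $p$-equivalence of pro-spaces, then so is $\mathbf Y^{BQ}\to(\mathbf Y')^{BQ}$.*

*Proof.* Let $V=\mathbb Z/p$. Lannes' functor $T_V$ is exact and preserves colimits. The natural map $T_VH^*(K)\to H^*(K^{BV})$ is an isomorphism when $K\in\mathcal V$ and the fundamental groups of $K$ are $p$-groups [La].

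We claim that it is an isomorphism for every $K\in\mathcal V$. Let $K_0\to K$ be the covering defined by Sylow $p$-subgroups of the fundamental groups, and set $K_1=K_0\times_KK_0$. The fibres of $K_0\to K$ have order prime to $p$, so by the transfer
$$0\to H^*(K)\to H^*(K_0)\to H^*(K_1)$$
is exact, where the last map is the difference of the two projections. The map $K_0^{BV}\to K^{BV}$ is also a finite covering. Its fibres are the fixed sets of $V$ acting on fibres of $K_0\to K$, so they too have order prime to $p$. Thus the corresponding sequence for $K^{BV}$, $K_0^{BV}$, $K_1^{BV}$ is exact. Lannes' theorem applies to $K_0$ and $K_1$, and the claim follows. This proves the lemma for $Q=V$.

In general, choose $Q_0\trianglelefteq Q$ with quotient $V$, and set $K^\sharp=(K^{BQ_0})_{hV}$. By induction and the Serre spectral sequence, $\mathbf Y^\sharp\to(\mathbf Y')^\sharp$ is a $p$-equivalence. Hence so is $(\mathbf Y^\sharp)^{BV}\to((\mathbf Y')^\sharp)^{BV}$. The part of $(K^\sharp)^{BV}$ lying over the identity component of $BV^{BV}$ is naturally
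$$BV\times(K^{BQ_0})^{hV}=BV\times K^{BQ}.$$
The lemma follows. ∎

Call a connected space *small* if its homotopy groups are finite, and are $p$-groups above degree one. For such a space $Y$, the pro-space $\widehat Y$ is the Postnikov tower $\{P_nY\}$.

**Lemma 2.2.** *Let $Y$ be small.*

*(i) $[BQ,Y]=\lim_n[BQ,P_nY]$. In particular, a $p$-equivalence between small spaces induces a bijection on $[BQ,-]$.*

*(ii) If $Y^{BQ}_f$ has finite homotopy groups, then $Y_f^{BQ}\to\widehat Y^{BQ}_f$ is a $p$-equivalence.*

*Proof.* The space $Y^{BQ}$ is the limit of the spaces $(P_nY)^{BQ}$. These have finite homotopy groups, so all $\lim^1$ terms vanish. This gives the formula in (i). Thus $H^0(\widehat Y^{BQ})$ is the algebra of continuous functions on the profinite set $[BQ,Y]$, and Lemma 2.1 gives the rest of (i).

A tower of finite groups with finite limit is pro-isomorphic to that limit. So the map in (ii) is a pro-isomorphism on homotopy groups, and therefore on homology [BK, III.3]. ∎

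## 3. Extensions of $p$-local finite groups

Fibrewise completion changes $X$ by a $p$-equivalence and does not affect $\varepsilon$. So we may prove Theorem A under the following assumptions.

**Hypothesis 3.1.** The fibre $F$ is the classifying space of $(S',\mathcal F',\mathcal L')$, with center $Z$ and Sylow map $\iota\colon BS'\to F$. We let $U$ be the connected covering of $B\mathrm{aut}(F)$ with fundamental group $\Gamma$, and $E\to U$ the universal fibration with fibre $F$. Thus $X=B\times_UE$ for a map $B\to U$ that is onto on $\pi_1$. By (P3), $U\in\mathcal V$ and its universal cover is $\widetilde U=K(Z,2)$.

**Proposition 3.2.** *If $\widetilde B$ is of $p$-local type, then statement (i) and the final assertions of Theorem A hold.*

*Proof.* **Step 1.** *$X$ and $B$ are of $p$-local type.* Let $\widetilde E\to\widetilde U$ be the pullback of $E$. Then $F\to\widetilde E$ is a principal $BZ$-fibration, and $BZ\to F$ is a monomorphism by (P3). So $\widetilde E$ is of $p$-local type by Lemma 1.2.

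The space $\widetilde X=\widetilde B\times_{\widetilde U}\widetilde E$ is the fibre of the difference map $\widetilde B\times\widetilde E\to K(Z,2)$. It is therefore of $p$-local type, by (P1) and Lemma 1.2. Since $\widetilde X\to X$ and $\widetilde B\to B$ are regular coverings with group $\Gamma$, Lemma 1.1 applies to both.

**Step 2.** *The Sylow subgroups.* Complete $B\to B\Gamma$ fibrewise. The map to $U$ extends over the result, because $\widetilde U$ is $p$-complete. This operation changes $B$ and $X$ by $p$-equivalences, so we may assume that $\widetilde B$ is a classifying space. Then $B$ and $X$ are small. By Lemma 2.2(i), homotopy classes of maps from $BQ$ into them are the same as into their $p$-completions.

The map $B\to B_0^{BQ}$ is an equivalence, since this holds for the covering $\widetilde B$ by (P2). The fibration $F^{BQ}\to X^{BQ}\to B^{BQ}$ now shows:

$(*)$ *Two maps $BQ\to F$ are homotopic in $X$ if and only if their classes lie in the same $\Gamma$-orbit.*

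The trivial class is fixed by $\Gamma$, so $F\to X^\wedge_p$ is a monomorphism.

Let $BS''\to B$ represent the Sylow map of $B^\wedge_p$, and let $X_1\to BS''$ be the pullback of $X$. By (P4), $X_1$ is a classifying space whose Sylow subgroup $S$ is an extension of $S''$ by $S'$. Let $\mathcal F_1$ be its fusion system. Every map $BQ\to X$ factors through $X_1$, and hence through $BS$. Also, $BS\to X$ is a monomorphism: elements outside $S'$ are detected in $B$, and elements of $S'$ are detected by $(*)$. So $S$ is the Sylow subgroup of $X^\wedge_p$, whose fusion system $\mathcal F$ satisfies $\mathcal F'\subseteq\mathcal F_1\subseteq\mathcal F$.

**Step 3.** *Normality.* An element $x\in S$ lies in $S'$ exactly when $B\langle x\rangle\to B$ is nullhomotopic. Hence $S'$ is strongly $\mathcal F$-closed. By $(*)$, (P2) and (P3), each $\mathcal F$-morphism between subgroups of $S'$ is the restriction of an automorphism of $\mathcal F'$ followed by an $\mathcal F'$-morphism. This gives the second condition for normality.

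The elements $f\in\mathrm{Aut}_{\mathcal F'}(S')$ that satisfy the third condition form a subgroup containing $\mathrm{Inn}(S')$. So it suffices to treat $f$ of order prime to $p$. Since $\mathcal F_1$ is saturated and $S'\trianglelefteq S$, the map $f$ extends to some $\tilde f\in\mathrm{Aut}_{\mathcal F_1}(S'C_S(S'))$. We may choose $\tilde f$ of order prime to $p$. As $X_1$ maps to $BS''$, the action of $\tilde f$ on $S'C_S(S')/S'$ is conjugation by an element of $S''$, and so is trivial. Thus $[\tilde f,C_S(S')]\le S'\cap C_S(S')=Z(S')$. ∎

## 4. The centralizer of the fibre

We keep Hypothesis 3.1, and in this section we set $Q=S'$. For a fibration $W\to U$, let
$$W^\natural=U\times_{U^{BQ}}W^{BQ}$$
be its fibrewise mapping space. Let $D$ be the component of $\iota$ in $E^\natural$. The fibre of $D\to U$ is the union of the components of $F^{BQ}$ in the $\Gamma$-orbit of $\iota$. By (P2) each of these is equivalent to $BZ(Q)$, so $D\in\mathcal V$.

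The space $M=B\times_UD$ is connected, and it maps naturally to $X^{BQ}_\iota$. It is the fibrewise centralizer of $Q$. We show that it computes the actual centralizer after completion.

**Proposition 4.1.** *Suppose that $Y=X^\wedge_p$ is a classifying space and that $F\to Y$ is a monomorphism. Then the natural map $M\to C=Y^{BQ}_\iota$ is a $p$-equivalence.*

*Proof.* **Step 1.** *Finite approximations.* Write $\widehat B=\{B_\alpha\}$, where the $B_\alpha$ are connected and there are compatible pointed maps $B\to B_\alpha\to U$. For $n\ge2$ set $E_n=P_nE$, so that $E_n\to U$ has fibre $P_nF$. Define
$$\mathbf X=\{B_\alpha\times_UE_n\}_{\alpha,n}.$$
By the Serre spectral sequence, $X\to\mathbf X$ is a $p$-equivalence. So is $X\to Y$. Lemma 2.1 gives $p$-equivalences
$$\mathbf X^{BQ}\longleftarrow\widehat X^{BQ}\longrightarrow\widehat Y^{BQ},\tag{4.1}$$
compatible with the maps from $X^{BQ}$.

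**Step 2.** *Set $N_\alpha=(B_\alpha)^{BQ}_0$. For all large $\alpha$, the map $N_\alpha\to U_0^{BQ}$ lifts through the inclusion of the constants $c\colon U\to U_0^{BQ}$.*

Each component of $\Omega U\subseteq\mathrm{aut}(F)$ is equivalent to $BZ$. Hence $\Omega c\colon\Omega U\to(\Omega U)^{BQ}$ is an inclusion of components, and $c$ is a covering.

The finite group $\pi_1(U_0^{BQ})=[BQ,\Omega U]$ acts on $[BQ,F]$. An element $g$ sends the trivial class $0$ to the class $g\cdot0$ of
$$BQ\xrightarrow{\ g\ }\Omega U\xrightarrow{\ \mathrm{ev}\ }F.$$
Suppose that $g\notin c_*\pi_1(U)$. Up to a self-equivalence of $F$, the class $g\cdot0$ is then induced by a nontrivial homomorphism $Q\to Z$, so it is essential. Since $F\to Y$ is a monomorphism, the induced homomorphism of Sylow subgroups is injective, and $g\cdot 0$ stays essential in $Y$.

By Lemma 2.2(i) and (4.1), some class in $H^0(\mathbf X^{BQ})$ takes different values on $g\cdot0$ and $0$. So for large $\alpha$ these two maps lie in different components of $(B_\alpha\times_UE)^{BQ}$. If $g$ were the image of a loop in $N_\alpha$, transport along that loop would join them. Thus $g$ is not in the image of $\pi_1(N_\alpha)$. There are only finitely many $g$, so the claim follows.

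From now on we consider only such $\alpha$. Pointed lifts through a covering are unique up to contractible choice. Hence the lifts $N_\alpha\to U$ are compatible with each other, and with the given maps on $B_\alpha\subseteq N_\alpha$. Since $\mathrm{ev}\circ c=\mathrm{Id}$, the lift is the composite $N_\alpha\xrightarrow{\mathrm{ev}}B_\alpha\to U$. For any fibration $W\to U$ we obtain a natural equivalence
$$(B_\alpha\times_UW)^{BQ}\big|_{N_\alpha}\;=\;N_\alpha\times_{U^{BQ}}W^{BQ}\;\simeq\;N_\alpha\times_UW^\natural,\tag{4.2}$$
which is the tautological one over $B_\alpha\subseteq N_\alpha$.

**Step 3.** *A retraction.* Consider the pro-spaces
$$\mathbf M=\{B_\alpha\times_UD\},\qquad\mathbf N=\{N_\alpha\times_UD\}.$$
Their terms are connected, since $\pi_1(B_\alpha)$ and $\pi_1(N_\alpha)$ map onto $\Gamma$. The constants give a map $j\colon\mathbf M\to\mathbf N$, and evaluation gives a retraction of $j$. The map $M\to\mathbf M$ is a $p$-equivalence by the Serre spectral sequence.

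Let $D_n$ be the component of $\iota$ in $E_n^\natural$. Taking $W=E_n$ in (4.2) gives $\mathbf X^{BQ}_\iota=\{N_\alpha\times_UD_n\}$. By Lemma 2.2 applied to $F$, the fibre of $D\to U$ maps by a $p$-equivalence to the tower of fibres of $D_n\to U$. Hence $\mathbf N\to\mathbf X_\iota^{BQ}$ is a $p$-equivalence. Using (4.1) and Lemma 2.2(ii), we get a chain of $p$-equivalences
$$\mathbf N\longrightarrow\mathbf X^{BQ}_\iota\longleftarrow\widehat X^{BQ}_\iota\longrightarrow\widehat Y^{BQ}_\iota\longleftarrow\widehat C.\tag{4.3}$$

**Step 4.** *The map $j$ is a $p$-equivalence.* Call a connected pointed pro-space $\mathbf W$ *$Q$-null* if $\mathbf W\to\mathbf W_0^{BQ}$ is a $p$-equivalence. This property passes to retracts, and by Lemma 2.1 it is invariant under $p$-equivalences. Since $C$ is a classifying space, $\widehat C$ is $Q$-null by (P2) and Lemma 2.2(ii). So $\mathbf N$ is $Q$-null by (4.3), and so is its retract $\mathbf M$.

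The fibres of $D\to U$ have no homotopy above degree one. Therefore the constants $D\to D^\natural$ are the inclusion of a component. Taking $W=D$ in (4.2) now identifies $\mathbf M\to\mathbf M_0^{BQ}$ with $j\colon\mathbf M\to\mathbf N$. Thus $j$ is a $p$-equivalence.

We have shown that $M\to\mathbf M\to\mathbf N\to\mathbf X^{BQ}_\iota$ is a $p$-equivalence. This composite is the natural map, which factors through $X_\iota^{BQ}$. By (4.3), the maps $M\to\widehat Y_\iota^{BQ}$ and then $M\to C$ are $p$-equivalences. ∎

*Proof of Theorem A.* By Proposition 3.2, it remains to show that (i) implies (ii). Let $\Gamma_1\le\Gamma$ be the stabilizer of $[\iota]$, and let $B_1=\widetilde B/\Gamma_1$.

The group $\mathrm{aut}(BQ)_1\simeq BZ(Q)$ acts on $M$ over $B$ by precomposition. By (P2), each component of each fibre is a single free orbit. So we have a principal fibration
$$BZ(Q)\longrightarrow M\longrightarrow B_1.$$
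By Proposition 4.1 and (P2), $M^\wedge_p\simeq C$ is a classifying space. The composite $BZ(Q)\to C\xrightarrow{\mathrm{ev}}Y$ is the restriction of the monomorphism $BS'\to F\to Y$. Hence $BZ(Q)\to C$ is a monomorphism, and $B_1$ is of $p$-local type by Lemma 1.2. Finally, $\Gamma_1$ is a $p$-group by (P3), so $\widetilde B$ is of $p$-local type by Lemma 1.1. ∎

## 5. Extensions of localities

We refer to [Ch] and [Go] for localities and their nerves. A locality is *saturated* if its fusion system is saturated and all centric radical subgroups are objects.

Let $(\mathbb L,\Delta,S)$ be a locality, with fusion system $\mathcal F$ and transporter system $\mathcal T$. Let $\mathcal O$ be the orbit category of $\mathcal T$, with morphism sets $R\backslash\mathrm{Mor}_{\mathcal T}(P,R)$. By [Go, Appendix A] and [OV, §4],
$$|\mathbb L|\simeq|\mathcal T|\simeq\operatorname*{hocolim}_{R\in\mathcal O}\mathcal B(R),$$
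where $\mathcal B(R)\simeq BR$ and morphisms induce the maps given by conjugation.

The higher limits of a functor on $\mathcal O$ that is concentrated on one isomorphism class are given by the functors $\Lambda^*$ of Jackowski, McClure and Oliver [OV, §4]. By [Gr, Theorem 1.2],
$$\Lambda^i(G;A)\cong H^{i-1}\big(\mathrm{Hom}_G(\widetilde C_*(\mathcal S_p(G)),A)\big).\tag{5.1}$$
In particular, higher limits of $\mathbb Z_{(p)}$-modules over $\mathcal O$ vanish above a fixed degree.

### 5.1. Mapping spaces

**Lemma 5.1.** *Let $X\to|\mathbb L|$ be a fibration whose fibre $F$ is a classifying space, possibly a point. Let $X_R$ be its pullback to $\mathcal B(R)$. Then the natural map*
$$\operatorname*{hocolim}_{R\in\mathcal O}X_R^{BQ}\longrightarrow(X^\wedge_p)^{BQ}$$
*is a $p$-completion. Moreover, $F\to X^\wedge_p$ is a monomorphism.*

*Proof.* We have $X\simeq\operatorname{hocolim}X_R$, and each $X_R$ is a classifying space by (P4). By (P2), the spaces $X_R^{BQ_0}$ for $Q_0\le Q$ are $p$-complete, with finite cohomology in each degree. These properties and the bound on higher limits are the hypotheses of [BLO2, Proposition 4.2], whose conclusion is the first statement.

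In particular, $[BQ,X^\wedge_p]=\operatorname{colim}_R[BQ,X_R]$. The map $F\to X_S$ and all the maps in the diagram are coverings up to homotopy, so they preserve essential classes. Hence no essential class of $F$ is identified with the trivial class in the colimit. ∎

### 5.2. Localities of $p$-local type

Call $P\le S$ *critical* if it is $\mathcal F$-centric and
$$\mathrm{Out}_S(P^*)\cap O_p(\mathrm{Out}_{\mathcal F}(P^*))=1\quad\text{for every }P^*\in P^{\mathcal F}.$$
When $\mathcal F$ is saturated, this means centric and radical. The implication (c)$\Rightarrow$(a) below is known, by [BCGLO1] and [OV]; compare [GH]. We need its converse.

**Proposition 5.2.** *For a locality $(\mathbb L,\Delta,S)$, consider the following statements.*

*(a) $|\mathbb L|$ is of $p$-local type.*

*(b) $\mathcal F$ is saturated, and $\mathcal S_p(\mathrm{Out}_{\mathcal F}(P))$ is acyclic for each $\mathcal F$-centric $P\notin\Delta$.*

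*(c) $\Delta$ contains every critical subgroup.*

*Then (c)$\Rightarrow$(b)$\Leftrightarrow$(a). If (Q) holds, then (b)$\Rightarrow$(c).*

*Proof.* **Step 1.** *Higher limits.* Suppose that $\mathcal F$ is saturated, and let $\mathcal H$ be the set of centric members of $\Delta$. Let $\Phi$ be a contravariant functor from $\mathcal O(\mathcal F^c)$ to finite abelian $p$-groups. Let $\Phi'$ be the subfunctor that vanishes on $\mathcal H$ and agrees with $\Phi$ elsewhere. As $\mathcal H$ is closed under overgroups, there is a long exact sequence
$$\cdots\to\lim\nolimits^i_{\mathcal O(\mathcal F^c)}\Phi'\to\lim\nolimits^i_{\mathcal O(\mathcal F^c)}\Phi\to\lim\nolimits^i_{\mathcal O(\mathcal F^{\mathcal H})}\Phi\to\cdots.\tag{5.2}$$
The functor $\Phi'$ has a filtration with one quotient for each conjugacy class of centric subgroups $P\notin\Delta$. That quotient has higher limits $\Lambda^*(\mathrm{Out}_{\mathcal F}(P);\Phi(P))$, by [BLO2, Proposition 3.2].

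By (5.1), we have $\Lambda^i(G;\mathbb F_pG)\cong\widetilde H^{i-1}(\mathcal S_p(G))$. If these groups all vanish, then $\Lambda^*(G;A)=0$ for every finite module $A$ of $p$-power order. Indeed, we may assume $pA=0$. Dimension shifting along a free resolution of $A$ then moves any given degree past the bound provided by (5.1).

**Step 2.** *(a)$\Rightarrow$(b).* Set $Y=|\mathbb L|^\wedge_p$. By Lemma 5.1, $[BQ,Y]$ is the set of $\mathcal F$-conjugacy classes of homomorphisms $Q\to S$. So $BS\to Y$ is a Sylow map and $\mathcal F$ is the fusion system of $Y$. In particular, $\mathcal F$ is saturated.

Let $Q\le S$ be centric. Let $\mathcal O_Q$ be the category of pairs $(R,[\varphi])$, with $R\in\mathcal O$ and $[\varphi]\in\mathrm{Rep}_{\mathcal F}(Q,R)$. By Lemma 5.1, there is a $p$-equivalence
$$\operatorname*{hocolim}_{\mathcal O_Q}\mathcal B(R)^{BQ}_\varphi\longrightarrow Y^{BQ}_{\mathrm{incl}}.$$
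It is equivariant for the action of $\mathrm{aut}(BQ)_1\simeq BZ(Q)$. Since $Q$ is centric, the target and each $\mathcal B(R)_\varphi^{BQ}$ are single free orbits. Passing to homotopy orbits shows that $|\mathcal O_Q|$ is acyclic.

The cohomology of $|\mathcal O_Q|$ is $\lim^*_{\mathcal O}I_Q$, where
$$I_Q(R)=\mathrm{Map}(\mathrm{Rep}_{\mathcal F}(Q,R),\mathbb F_p).$$
This functor vanishes outside $\mathcal H$. On $\mathcal H$, the projection from $\mathcal O$ to $\mathcal O(\mathcal F^{\mathcal H})$ divides out free actions of the $p'$-groups $O_{p'}(C_{\mathbb L}(R))$, and so does not change higher limits [BLO1, Lemma 1.3]. Thus $\lim^*_{\mathcal O(\mathcal F^{\mathcal H})}I_Q$ consists of the constants in degree zero. The same is true over $\mathcal O(\mathcal F^c)$, since the corresponding category of pairs has the initial object $(Q,[\mathrm{Id}])$. By (5.2), $\lim^*I_Q'=0$.

Suppose that (b) fails, and let $Q\notin\Delta$ be a centric subgroup of largest order for which $\mathcal S_p(\mathrm{Out}_{\mathcal F}(Q))$ is not acyclic. Consider the filtration of $I_Q'$. Larger subgroups contribute nothing, by Step 1. Among the remaining subgroups, $I_Q$ is nonzero only on the conjugates of $Q$, where it is free of rank one. Therefore
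$$\lim\nolimits^*I'_Q\cong\widetilde H^{*-1}\big(\mathcal S_p(\mathrm{Out}_{\mathcal F}(Q))\big)\ne0,$$
a contradiction.

**Step 3.** *(b)$\Rightarrow$(a).* By Step 1, restriction to $\mathcal H$ is an isomorphism on higher limits, for every $\Phi$. By [OV, Proposition 4.6], $|\mathcal T|$ is $p$-equivalent to the nerve of a linking system $\mathcal L_{\mathcal H}$ for $\mathcal F$ with object set $\mathcal H$.

Such linking systems are classified by $\lim^2_{\mathcal O(\mathcal F^{\mathcal H})}$ of the center functor. This is [BLO2, Proposition 3.1], whose proof is unchanged for the object set $\mathcal H$. The corresponding group over $\mathcal O(\mathcal F^c)$ vanishes [Ol], so this one does too. Hence $\mathcal L_{\mathcal H}$ is isomorphic to a full subcategory of the centric linking system $\mathcal L$ of $\mathcal F$.

The spectral sequences for the two homotopy colimit decompositions have $E_2$-terms $\lim^*H^*(-)$, and restriction is an isomorphism between them. So $|\mathcal L_{\mathcal H}|\to|\mathcal L|$ is a $p$-equivalence.

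**Step 4.** *Statement (c).* The fusion system of a locality is $\Delta$-generated and $\Delta$-saturated [OV, §3]. Statement (c) is the remaining hypothesis of the saturation criterion [BCGLO1, Theorem 2.2]. Also, $\mathcal S_p(G)$ is contractible when $O_p(G)\neq1$ [Qu]. So (c) implies (b). Conversely, (b) and (Q) imply that $\mathcal F$ is saturated and that no centric subgroup outside $\Delta$ is radical, which gives (c). ∎

### 5.3. The local criterion

Let $(\mathbb L'',\Delta'',S'')$ be a locality with fusion system $\mathcal F''$. Let $\varepsilon$ be a homomorphism from $\pi_1(|\mathbb L''|)$ onto a finite group $\Gamma$. We also regard $\varepsilon$ as a morphism of partial groups $\mathbb L''\to\Gamma$, and we set $S_0''=S''\cap\mathrm{Ker}(\varepsilon)$.

**Definition 5.3.** For $P\le S''$, let $A_\varepsilon(P)\le\mathrm{Aut}(P)\times\Gamma$ be the group of pairs
$$\big(c_{g_n}\circ\cdots\circ c_{g_1}|_P,\ \varepsilon(g_n)\cdots\varepsilon(g_1)\big),$$
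where $g_1,\dots,g_n\in\mathbb L''$ successively conjugate $P$ through subgroups of $S''$ and back to $P$. The group $N_{S''}(P)$ maps to $A_\varepsilon(P)$ by $x\mapsto(c_x,\varepsilon(x))$. The image of $P$ is normal, and we let $W_\varepsilon(P)$ be the quotient.

- $P$ is *$\varepsilon$-centric* if $C_{S''_0}(P^*)\le P^*$ for all $P^*\in P^{\mathcal F''}$.
- $P$ is *$\varepsilon$-critical* if in addition, for all $P^*\in P^{\mathcal F''}$, the image of $N_{S''}(P^*)$ in $W_\varepsilon(P^*)$ meets $O_p(W_\varepsilon(P^*))$ trivially.

Fix a finite faithful $\mathbb F_p\Gamma$-module $V$. Let $\mathbb M=V\rtimes\mathbb L''$ be the partial group of pairs $(v,g)$, with product
$$(v,g)(v',g')=(v+\varepsilon(g)v',gg').$$
A word is in the domain of the product exactly when its projection to $\mathbb L''$ is. By [Go, Example 7.8], $\mathbb M$ is a locality with Sylow subgroup $VS''$ and objects $VP$ for $P\in\Delta''$. Let $\mathcal E$ be its fusion system.

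**Theorem 5.4.** *Let $F\to X\to|\mathbb L''|$ be a fibration with $F$ of $p$-local type and with monodromy $\varepsilon$. The following are equivalent.*

*(i) $X$ is of $p$-local type.*

*(ii) The monodromy cover of $|\mathbb L''|$ is of $p$-local type.*

*(iii′) $\mathcal E$ is saturated, and $\mathcal S_p(W_\varepsilon(P))$ is acyclic for each $\varepsilon$-centric $P\notin\Delta''$.*

*They hold if $\Delta''$ contains all $\varepsilon$-critical subgroups. Under (Q), the converse is also true.*

*Proof.* Statements (i) and (ii) are equivalent by Theorem A and Lemma 5.1. The fibration $BV\to|\mathbb M|\to|\mathbb L''|$ has the same monodromy cover as $X$, since $V$ is faithful. Applying the equivalence to this fibration, we see that (ii) holds if and only if $|\mathbb M|$ is of $p$-local type. It remains to translate Proposition 5.2 for $\mathbb M$.

Let $R\le VS''$ be an $\mathcal E$-centric subgroup that does not contain $V$. Then $N_V(R)\not\le R$. Every $\mathcal E$-automorphism of $R$ extends to an automorphism of $VR$ that preserves $V$. So $\mathrm{Out}_V(R)$ is a nontrivial normal $p$-subgroup of $\mathrm{Out}_{\mathcal E}(R)$, contained in $\mathrm{Out}_{VS''}(R)$. Thus $R$ is not critical, and $\mathcal S_p(\mathrm{Out}_{\mathcal E}(R))$ is contractible.

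The other subgroups have the form $VP$ with $P\le S''$. The $\mathcal E$-conjugates of $VP$ are the groups $VP^*$ with $P^*\in P^{\mathcal F''}$, and
$$C_{VS''}(VP)=C_V(P)\times C_{S_0''}(P).$$
Hence $VP$ is $\mathcal E$-centric if and only if $P$ is $\varepsilon$-centric.

The group $A_\varepsilon(P)$ acts faithfully on $VP$, with $(\varphi,\gamma)$ sending $(v,x)$ to $(\gamma v,\varphi(x))$. The product formula gives
$$\mathrm{Aut}_{\mathcal E}(VP)=\mathrm{Aut}_V(VP)\cdot A_\varepsilon(P).$$
Suppose that an inner automorphism $c_{vx}$, with $v\in V$ and $x\in P$, lies in $A_\varepsilon(P)$. Then it normalizes $P$, so $v$ centralizes $P$ and $c_{vx}=c_x$. Therefore $\mathrm{Out}_{\mathcal E}(VP)\cong W_\varepsilon(P)$, and $\mathrm{Out}_{VS''}(VP)$ corresponds to the image of $N_{S''}(P)$.

So statement (b) of Proposition 5.2 for $\mathbb M$ is (iii′), and statement (c) says that $\Delta''$ contains all $\varepsilon$-critical subgroups. ∎

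## 6. Applications

*Proof of Theorem B.* An extension of partial groups is a fibre bundle, so its realization is a fibration. The fibre $|\mathbb L'|$ is of $p$-local type by Proposition 5.2. Theorem 5.4 now gives everything except the claim that the implication (ii)$\Rightarrow$(iii) forces (Q).

Let $G$ be a finite group with $O_p(G)=1$ and $\mathcal S_p(G)$ acyclic. Let $\mathbb L''$ be the locality of $G$ whose objects are the nontrivial subgroups of a Sylow $p$-subgroup, and let $\varepsilon\colon\mathbb L''\to G$ be the inclusion. Then $|\mathbb L''|\simeq|\mathcal S_p(G)|_{hG}$. Since $\mathcal S_p(G)$ is connected, $\mathbb L''$ generates $G$.

The extension $V\rtimes\mathbb L''$ has monodromy cover $|\mathcal S_p(G)|$, which is acyclic, so (ii) holds. But $W_\varepsilon(1)=G$, so the trivial subgroup is $\varepsilon$-critical and (iii) fails. ∎

*Proof of Corollary C.* Let $P$ be $\varepsilon$-critical. The group $A_\varepsilon(P)\cap(1\times O_p(\Gamma))$ is a normal $p$-subgroup of $A_\varepsilon(P)$ that contains the image of $C_T(P)$. So each $x\in C_T(P)$ has trivial image in $W_\varepsilon(P)$. This means that $y^{-1}x\in C_{S_0''}(P)\le P$ for some $y\in P$. Thus $C_T(P)\le P$. The same argument applies to every conjugate of $P$, so $P\in\Delta''$ and Theorem B applies.

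For the last statement, let $S_1''$ be the kernel of the outer action of $S''$ on the fusion system of the fibre. Admissibility [Go, Definition 7.24] requires $\Delta''$ to contain each fully centralized $P$ with $C_{S_1''}(P)\le P$. By (P3) we have $S_1''\le T$, so admissibility implies the hypothesis of the corollary. ∎

**Example 6.1.** Let $p=2$, and let $\mathbb L''$ be the locality of $G=GL_3(2)$ on its nontrivial $2$-subgroups. This locality is saturated. The covering defined by the inclusion $\mathbb L''\to G$ is $|\mathcal S_2(G)|$, which is homotopy equivalent to a wedge of eight circles. Its $2$-completion has infinite fundamental group. Hence no extension of $\mathbb L''$ with this monodromy is of $2$-local type, whichever saturated locality is the fibre.

**Example 6.2.** Let $p=2$, and let $\mathbb L'$ be the centric locality of $A_6$, with Sylow subgroup $S'$. Let $\mathbb L''$ be the group of order two, with $\Delta''=\{S''\}$. Consider the extension induced by $PGL_2(9)$. It is of $2$-local type, and it satisfies the hypothesis of Corollary C because $T=S''$.

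This extension is not good. The four-subgroups of $S'$ are centric and radical in the fusion system of $PGL_2(9)$. On the other hand, every object of the locality attached to the extension in [Go, §7] maps onto $S''$. So goodness is not necessary, even when both localities are saturated.
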